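\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\hn}{\hat\nabla}
\newcommand{\dv}{\,d\mathrm{vol}}

\begin{document}

\title{Nonlinear thermodynamic stability of Lovelock anti-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a static Lovelock anti-de Sitter black hole has the largest entropy for its
mass among all nearby time-symmetric initial data with nonnegative energy density. The data
have finite amplitude and no spatial symmetry. The result covers every order, arbitrary
couplings, all $D\geq5$ and $k=0,\pm1$. If $W$ is the Lovelock polynomial and $Z=r^{D-3}W'$,
this local Penrose inequality holds if and only if both $Z$ and $1/Z$ are convex functions of
$r$ outside the horizon. When the heat capacity is also positive, the free energy has a strict
local minimum. For the special third order theory with negative Gauss-Bonnet coefficient
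$-\tilde\alpha$ we solve the criterion in closed form in every dimension. In $D=7$, for example,
the flat and hyperbolic black holes are all stable exactly when $\tilde\alpha\leq l^2/2$,
although their heat capacity is positive for every $\tilde\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Black holes in anti-de Sitter (AdS) space can be in equilibrium with a heat bath \cite{HP}, and
through the AdS/CFT duality they describe thermal states of a field theory \cite{Witten}. Their
local stability is usually read off from the sign of the heat capacity. This test compares a
black hole only with its neighbours in a one-parameter family. A stable state should minimize
the free energy against every small fluctuation of the geometry.

The distinction matters in Lovelock gravity \cite{Lovelock}, where the background curvature
changes the energy of a gravitational fluctuation. Following Ref.~\cite{DP}, Zou, Yue and Yang
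\cite{ZYY} applied the heat capacity test to a third order theory with negative Gauss-Bonnet
coefficient. They found that all flat and hyperbolic black holes pass it, as do spherical ones
in two ranges of the radius. Later studies allow general couplings \cite{CE,FKMS} or use an
off-shell free energy \cite{HaoWang}, but still vary only the horizon radius.

Less is known about fluctuations without symmetry. Takahashi and Soda \cite{TS} showed that
linear perturbations grow at large multipole number if $Z''$ or $2Z'^2-ZZ''$ is negative
somewhere, where $Z$ is the function they call $T$. They pointed out that their argument does
not give stability when the second quantity is positive. These short wavelength instabilities
were mapped in Ref.~\cite{KZ}, and were related to the heat capacity of asymptotically flat
black holes in Ref.~\cite{Gannouji}.

The statement that a static black hole maximizes the entropy at given mass is a Penrose
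inequality. In Einstein gravity its local form serves as a stability test \cite{FMR}, and at
second order it is equivalent to positivity of the canonical energy \cite{HW}. In four
dimensional AdS space it has been proved for perturbations of the Schwarzschild-AdS solution
\cite{Ambrozio,KK}, and a global proof has been announced \cite{OpenAI}. For Lovelock theories
the results known to us assume spherical symmetry \cite{KMM} or that the slice is a graph
\cite{GWW}, or are numerical tests \cite{Yoshino}.

Here we prove a local Penrose inequality for arbitrary Lovelock theories, at finite amplitude
and without symmetry, and find exactly when it holds. The condition is that $Z$ and $1/Z$ be
convex. Thus the two inequalities of Ref.~\cite{TS}, known as necessary conditions for linear
stability at short wavelengths, are necessary and sufficient for nonlinear microcanonical
stability.

In section~\ref{sec:2} we describe the black holes and expand the free energy of a general
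nearby geometry. In section~\ref{sec:3} we prove the criterion and solve it for the theory of
Ref.~\cite{ZYY}, taking the three horizon topologies in turn. We conclude in
section~\ref{sec:4}.

\section{Black holes in AdS space}
\label{sec:2}

Put $n=D-2\geq3$. The action is
\begin{equation}
{\cal I}=\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\sum_{0\leq 2p<D}\alpha_p{\cal L}_p,\qquad
{\cal L}_p=\frac{1}{2^p}\delta^{\mu_1\ldots\mu_{2p}}_{\nu_1\ldots\nu_{2p}}
R_{\mu_1\mu_2}{}^{\nu_1\nu_2}\cdots R_{\mu_{2p-1}\mu_{2p}}{}^{\nu_{2p-1}\nu_{2p}},
\end{equation}
with $\alpha_0=n(n+1)/l^2$, $\alpha_1=1$ and the other couplings arbitrary. Writing $R^p$ for
the product of curvatures, the vacuum equations are
${\cal E}^\mu_\nu\equiv\sum_p2^{-p-1}\alpha_p\,\delta^{\mu\ldots}_{\nu\ldots}R^p=0$.

Let $(\Sigma,h)$ be a closed connected $n$-manifold of constant curvature $k=0,\pm1$, with
volume $\Sigma_k$ and connection $\hn$. The static solutions are \cite{Cai,CE}
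\begin{gather}
-f\,dt^2+\frac{dr^2}{f}+r^2h_{ij}dx^idx^j,\qquad f=k-r^2\psi,\\
W(\psi)\equiv\sum_p\frac{(n-1)!}{(n+1-2p)!}\,\alpha_p\psi^p=\frac{m}{r^{n+1}}.\label{W}
\end{gather}
By a black hole we mean a solution with $f(r_+)=0$, $\kappa\equiv f'(r_+)/2>0$, $f>0$ for
$r>r_+$ and $\psi\to-1/l_{eff}^2<0$ at infinity. We require $W'>0$ on the closed range of $\psi$
in the exterior, which excludes a branch singularity and a ghostlike or degenerate vacuum. The
mass parameter $m$ may be negative.

Define
\begin{equation}
Z(r)=r^{n-1}W'(\psi(r))>0 .
\end{equation}
Except on $W$, a prime means $d/dr$. At infinity
$Z=\mathrm{const}\cdot r^{n-1}[1+O(r^{-n-1})]$, and this expansion may be differentiated. With
$\hat m=(n+1)m/2$, Eq.~(\ref{W}) gives
\begin{equation}
\chi\equiv\frac{rf'}{2}-f+k=\frac{\hat m}{Z},\qquad
\Big(\frac{f'}{2r}\Big)'=\frac{\chi'}{r^2}.\label{chi}
\end{equation}

The mass is $M_0=n\Sigma_km/16\pi G$ and the temperature is $T=\kappa/2\pi$. The entropy of a
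horizon with induced metric $\gamma$ is \cite{JM}
\begin{equation}
S=\frac{1}{4G}\int\sqrt{\gamma}\,\sum_{p\geq1}p\,\alpha_p{\cal L}_{p-1}(\gamma).\label{S}
\end{equation}
Its static value $S_0$ obeys $dS_0/dr_+=n\Sigma_kZ_+/4G>0$ and $dM_0=TdS_0$, where a subscript
$+$ denotes the value at the horizon. Differentiating $\kappa r_+=\chi_+-k$ along the static
family gives
\begin{equation}
r_+\frac{d\kappa}{dr_+}=\kappa-k\,\frac{Z'_+}{Z_+},\label{heat}
\end{equation}
as found for $k=1$ in Ref.~\cite{Gannouji}. This fixes the sign of $T/C=d^2M_0/dS_0^2$, where
$C$ is the heat capacity.

We now introduce the competing geometries. Let $s$ be proper distance from the horizon on the
static slice, continued through the throat to some fixed $-s_0<0$. A dot denotes $\partial_s$,
and $V=\dot r$, so that $V^2=f$ and $\dot V=f'/2$. In Fefferman-Graham gauge, a nearby slice with
the same conformal boundary has the metric
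\begin{equation}
g=ds^2+r(s)^2\,[h_{ij}+2u_{ij}(s,x)]\,dx^idx^j ,\label{g}
\end{equation}
with $u$ smooth. Indices of $u$ are moved with $h$. For time-symmetric data the energy density
is ${\cal H}/8\pi G$, where ${\cal H}=\frac12\sum_p\alpha_p{\cal L}_p(g)$. The mass is given by
the usual flux integral \cite{CH}, with the Lovelock normalization:
\begin{equation}
8\pi G(M-M_0)=\lim_{s\to\infty}\int_\Sigma Z\,[(r\dot V-f)\,\tr u-rV\,\tr\dot u].\label{M}
\end{equation}
It reproduces the mass of the neighbouring static solutions.

We call the data \emph{admissible} if $M$ is finite, a graph $s=\sigma(x)$ is a minimal surface
(the horizon), and ${\cal H}\geq0$ for $s\geq\sigma$. Behind the horizon $u$ is an arbitrary
extension. To measure the size of the data we use
\begin{equation}
\|u\|_N^2=\sum_{a+b\leq N}\int_0^\infty ds\,r^{n+1}\int_\Sigma|\partial_s^a\hn^bu|^2 .
\end{equation}
Fix an integer $N_0>5+(n+1)/2$ and put $N=3N_0+4$. The data are \emph{$\epsilon$-close} to the
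black hole if $\|u\|_N+\|u\|_{C^6(s\leq0)}+\|\sigma\|_{C^5}\leq\epsilon$. We write
$\eta=\|u\|_{N_0}$, which bounds the $C^5$ norm of $u$ on $s\geq0$. Constants implied by
$\lesssim$ and $O(\cdot)$ depend only on the black hole, unless a particular perturbation has
been fixed.

We will show that for small $\epsilon$
\begin{equation}
8\pi G\,[M-M_0-T(S-S_0)]=\int_{s>0}V{\cal H}\dv+\frac12Q(u)+O(\eta^3),\label{exp}
\end{equation}
where
\begin{align}
Q(u)={}&\frac{1}{n-1}\int_0^\infty ds\,V\int_\Sigma
\Big[r^2Z'\big(|\dot u|^2-(\tr\dot u)^2\big)+\frac{rZ''}{n-2}\,u^j_i\,\delta\hat G^i_j\Big]
\nonumber\\
&+\kappa r_+^3Z_+\int_\Sigma\tr\dot u\;{\cal J}^{-1}\tr\dot u\,\Big|_{s=0}.\label{Q}
\end{align}
Here ${\cal J}=n\kappa r_+-\hn^2>0$, and $\delta\hat G^i_j$ is the linearized mixed Einstein
tensor of $h+2u$. Its linearized scalar curvature will be denoted by $\delta\hat R$.

First we linearize the field equations of $-V^2dt^2+g$ at fixed $V(s)$. The background
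curvature is diagonal, so
$\delta{\cal E}^\mu_\nu=\frac14\sum w\,\delta^{\mu\alpha\beta}_{\nu\rho\lambda}\,
\delta R_{\alpha\beta}{}^{\rho\lambda}$. The weight $w$ is $\sum_pp\,\alpha_p{\cal L}_{p-1}$,
evaluated on the curvature in the directions orthogonal to $\mu,\alpha,\beta$. When one, two or
three of $\mu,\alpha,\beta$ lie along $\Sigma$, it equals (see also Eq.~(57) of
Ref.~\cite{Gannouji})
\begin{equation}
w_1=\frac{Z}{r^{n-1}},\qquad w_2=\frac{Z'}{(n-1)r^{n-2}},\qquad
w_3=\frac{Z''}{(n-1)(n-2)r^{n-3}} .
\end{equation}
The surfaces of constant $s$ have shape operator $A=V/r+\dot u$ to first order. The curvature
components that we need are
\begin{gather*}
R_{ti}{}^{tj}=-\frac{\dot V}{V}A^j_i,\qquad R_{si}{}^{sj}=-(\dot A+A^2)^j_i,\\
R_{ij}{}^{ab}=r^{-2}\hat R_{ij}{}^{ab}-A^a_iA^b_j+A^b_iA^a_j ,
\end{gather*}
where all indices in the last equation lie along $\Sigma$. Using ${\cal H}={\cal E}^t_t$ we
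obtain
\begin{align}
r^{n+1}\delta{\cal H}&=-\partial_s(r^2Z\,\tr\dot u)+\frac{rZ'}{2(n-1)}\,\delta\hat R,
\label{dH}\\
Vr^n\delta{\cal E}^i_j&=\frac{\partial_s[Vr^2Z'(\dot u^i_j-\delta^i_j\tr\dot u)]}{n-1}
-\frac{VrZ''\,\delta\hat G^i_j}{(n-1)(n-2)} .\label{dE}
\end{align}

Next, on the slice let
${\cal P}^{ab}_{cd}=\sum_p2^{1-p}p\,\alpha_p\,\delta^{ab\ldots}_{cd\ldots}R^{p-1}$, which is
divergence free. For any $g$ and any variation $\delta g=2\upsilon$, two integrations by parts
give
\begin{equation}
V\delta({\cal H}\dv)=(V{\cal E}^a_b\upsilon^b_a+\nabla_aJ^a)\dv,\qquad
J^a={\cal P}^{ab}_{cd}\,(\upsilon^d_b\nabla^cV-V\nabla^c\upsilon^d_b).
\end{equation}
Integrate this over $s>0$ and along the path $\tau u$, $0\leq\tau\leq1$. There are three
contributions.

(i) The tensor $V{\cal E}^i_j$ is smooth at $s=0$, because ${\cal E}^i_j$ is at most linear in
$\nabla\nabla V/V$. By Eq.~(\ref{dE}) the bulk term is $-\frac12$ times the first line of
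Eq.~(\ref{Q}). The error is $O(\|u\|_{C^2}\|u\|_2^2)=O(\eta^3)$.

(ii) At infinity the linear part of the flux of $J$ is Eq.~(\ref{M}). The nonlinear part tends
to zero because $\|u\|_3$ is finite.

(iii) At $s=0$ we have $J^s=\kappa{\cal P}^{si}_{sj}\upsilon^j_i$. The tensor
${\cal P}^{si}_{sj}$ contains only tangential curvatures, which differ from the intrinsic ones
by $O(A^2)=O(\eta^2)$. With intrinsic curvatures it is the variational derivative of $4GS$.
This boundary therefore contributes $-8\pi GT(S|_{s=0}-S_0)+O(\eta^3)$.

It remains to move from $s=0$ to the horizon. The minimal surface equation reads
$r_+^{-2}{\cal J}\sigma+\tr\dot u|_{s=0}={\cal R}$, with
$\|{\cal R}\|_{C^{1,1/2}}\lesssim\epsilon\|\sigma\|_{C^{3,1/2}}+\eta^2$. The Schauder estimate
gives $\|\sigma\|_{C^{3,1/2}}\lesssim\eta$. Then $u=O(\eta)$ in $C^5$ between the two surfaces,
and hence ${\cal R}=O(\eta^2)$. The two induced metrics differ by
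$d\sigma^2+\kappa r_+\sigma^2h+2r_+^2\sigma\dot u+O(\eta^3)$, so
\begin{equation}
4G(S-S|_{s=0})=r_+Z_+\int_\Sigma\Big(\frac{\sigma{\cal J}\sigma}{2r_+^2}+\sigma\,\tr\dot u\Big)
+O(\eta^3).
\end{equation}
Substituting $\sigma=-r_+^2{\cal J}^{-1}\tr\dot u+O(\eta^2)$ produces the second line of
Eq.~(\ref{Q}). This proves Eq.~(\ref{exp}). It also shows that $V{\cal H}$ is integrable for
admissible data.

\section{Stability of topological black holes}
\label{sec:3}

Our criterion is
\begin{equation}
Z''\geq0\quad\hbox{and}\quad(1/Z)''\geq0\qquad\hbox{for all }r\geq r_+ .\label{crit}
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it
(a) Suppose that (\ref{crit}) holds, and let $\lambda>-T/2C$. There is an $\epsilon>0$ such that
all admissible $\epsilon$-close data satisfy
\begin{equation}
M-M_0-T(S-S_0)+\lambda(S-S_0)^2\geq0 ,\label{main}
\end{equation}
with equality only if the exterior is that of the black hole.

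(b) Suppose that (\ref{crit}) fails. Then for every $\epsilon>0$ there are admissible
$\epsilon$-close data with $M=M_0$ and $S>S_0$.}
\medskip

Since $S-S_0$ is small, Eq.~(\ref{main}) and $M\leq M_0$ imply $S\leq S_0$, whatever the sign of
$C$. So the black hole is a strict local maximum of the entropy at given mass if and only if
(\ref{crit}) holds. We call this microcanonical stability.

If also $1/C>0$, we may take $\lambda=0$, and the free energy $M-TS$ has a strict local minimum.
We call this canonical stability. It fails if (\ref{crit}) fails, by (b). It also fails if
$C<0$, since the neighbouring static solutions then have lower free energy.

We prove (a) in subsections A and B, and (b) in subsection C.

\subsection{Positivity of the second variation}

Assume (\ref{crit}). Since $1/Z$ is positive, convex and tends to zero, $Z'>0$. By
Eq.~(\ref{chi}), $f'/2r$ is then monotonic between $\kappa/r_+$ and $1/l_{eff}^2$, so
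$f'\gtrsim r$. Hence $\partial_s(Vr^{d-1})\gtrsim r^d$ for $d\geq1$. Integration by parts and the
Cauchy-Schwarz inequality give the Hardy inequalities
\begin{equation}
\int r^d\varphi^2ds\lesssim\int Vr^{d-1}|\varphi\dot\varphi|\,ds,\qquad
\int r^d\varphi^2ds\lesssim\int Vr^{d-1}\dot\varphi^2ds,\label{hardy}
\end{equation}
whenever $\liminf_{s\to\infty}r^d\varphi^2=0$.

The form $Q$ is bounded in the energy norm
\begin{equation}
\|u\|_E^2=\|u\|_0^2+\|\dot u\|_0^2+\|r^{-1}\hn u\|_0^2+\int_\Sigma(\tr\dot u)^2\big|_{s=0}.
\end{equation}
So is $Q_\lambda=Q+16\pi G\lambda(\delta S)^2$, where
$\delta S=(r_+Z_+/4G)\int_\Sigma\tr u|_{s=0}$. Let ${\cal D}\geq1$ be the Lichnerowicz Laplacian
of $h$ plus a constant, and put $\|u\|_*=\|{\cal D}^{-1}u\|_0$. We claim that
\begin{equation}
Q_\lambda(u)\gtrsim\|u\|_*^2\qquad\hbox{if}\quad\delta{\cal H}(u)=0,\quad\|u\|_E<\infty .
\label{coer}
\end{equation}
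From here on the constants may also depend on $\lambda$. Decompose $u$ on $\Sigma$ into tensor,
vector and scalar harmonics \cite{Besse}. These are orthogonal for both sides of
Eq.~(\ref{coer}), so we may treat them separately.

For the vector part, $\tr u=0$ and $\delta\hat G=0$. For the transverse traceless part,
$\delta\hat G=(2k-\hn^2)u$. This operator is nonnegative for $k\geq0$. It is also nonnegative
for $k=-1$, because $n\geq3$ and
\[
0\leq\frac12\int_\Sigma|\hn_au_{ij}-\hn_iu_{aj}|^2=\int_\Sigma(|\hn u|^2+nk|u|^2).
\]
As $Z''\geq0$, both parts satisfy
$Q\gtrsim\int ds\,Vr^n\int_\Sigma|\dot u|^2\gtrsim\|u\|_0^2$.

For a scalar harmonic with $\hn^2Y=-nqY$ and $\int_\Sigma Y^2=1$, write
\begin{equation}
u_{ij}=\phi\,Yh_{ij}+\zeta\,\hn_i\hn_jY,\qquad\theta=\phi-q\zeta,\qquad e=q-k .
\end{equation}
Then $\tr u=n\theta Y$, $\int_\Sigma|u|^2=n\theta^2+n(n-1)qe\zeta^2$ and
$\delta\hat R=2n(n-1)e\phi Y$. The constraint $\delta{\cal H}=0$ becomes
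\begin{equation}
\partial_s(r^2Z\dot\theta)=e\,rZ'\phi .\label{con}
\end{equation}
Put $\Delta=e+\chi$ and $P=Z\Delta=eZ+\hat m$. Since $\Delta_+=q+\kappa r_+$, Eq.~(\ref{Q})
gives
\begin{equation}
\frac Qn=\int_0^\infty I\,ds+\frac{\kappa r_+^3Z_+}{\Delta_+}\dot\theta(0)^2,\qquad
I=V\big[r^2Z'(qe\dot\zeta^2-\dot\theta^2)-e\,rZ''\phi^2\big].\label{QS}
\end{equation}

Consider first $q=0$. Two finite energy solutions of Eq.~(\ref{con}) have a Wronskian
$r^2Z(\theta_1\dot\theta_2-\theta_2\dot\theta_1)$ that is both constant and integrable, hence
zero. So the only solution, up to scale, is the tangent to the static family. Applying
Eq.~(\ref{exp}) to that family gives $Q_\lambda=8\pi G\,(T/C+2\lambda)(\delta S)^2>0$.

Now let $q>0$, so that $\delta S=0$. By the Lichnerowicz-Obata theorem $e\geq0$, with equality
only for the dipoles of the round sphere. The function $\Delta$ is monotonic between
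$q+\kappa r_+$ and its limit $e$, and is positive. Introduce
\begin{equation}
v=\frac{r^2\dot\theta}{\Delta},\qquad y=\phi-\frac{Vv}{r},\qquad
\beta=\dot\zeta+\frac{v}{r^2}.\label{vy}
\end{equation}
From Eq.~(\ref{con}) and $r^2\partial_s(V/r)=\Delta-q$ we find
\begin{equation}
\dot v=\frac{e\,rZ'}{P}\,y,\qquad\partial_s(Py)=qP\beta .\label{sys}
\end{equation}
Equation (\ref{chi}) implies
\[
\Big(\frac{\dot VP-efZ'}{r}\Big)'=\frac{Z'(qe-\Delta^2)}{r^2}-\frac{efZ''}{r}.
\]
With these three relations, differentiation verifies the identity
\begin{align}
I&=eV\Big[q\,r^2Z'\beta^2+r\Big(\frac{2eZ'^2}{P}-Z''\Big)y^2\Big]+\dot B,\label{id}\\
B&=-2eVZ'yv+\frac{\dot VP-efZ'}{r}\,v^2 .\nonumber
\end{align}
The value $B(0)$ is exactly the horizon term in Eq.~(\ref{QS}), so the two cancel in $Q$.

For a dipole, $e=0$ and $v$ is constant. Hence $Q=nB(\infty)=n\hat mv^2/l_{eff}^2$. This is
positive on the one-dimensional space of decaying solutions, since $\chi_+=\kappa r_++1$ forces
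$\hat m>0$.

For all the remaining modes, $q$, $e$ and $\Delta$ are uniformly comparable and bounded away
from zero. Finite energy gives $\phi=O(r^{-(n+1)/2})$. Integrating Eq.~(\ref{con}) then gives
$v,y=O(r^{-n/2})$, so $B(\infty)=0$. In terms of $\Phi=Py$ and $\Omega=Z'/P^2$,
\begin{equation}
Q=ne\int_{r_+}^\infty\Big[\frac{r^2f}{q}\,\Omega\,\Phi'^2-r\Omega'\Phi^2\Big]dr .\label{red}
\end{equation}
The potential here is the one found in Ref.~\cite{TS}. For $m\leq0$ we have $0<P\leq eZ$, and so
$-r\Omega'\Phi^2\geq rZ^2(1/Z)''y^2\geq0$. For $m>0$ the potential can be negative.

To treat $m>0$ we complete the square, as in the $S$-deformation method \cite{IK}. The choice
that works for every Lovelock theory is
\begin{equation}
X=f+\frac{\Delta f'}{2c},\qquad c=-\chi'>0,\qquad
\Theta=\Omega\Big(1-\frac fX\Big)=\frac{f'}{2\hat m\Delta X},
\end{equation}
where we used $\Omega=c/\hat m\Delta^2$. Add to the integrand of Eq.~(\ref{red}) the derivative
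of $rf\Omega\Phi^2/X$, a quantity that vanishes at both ends. The integrand becomes
\begin{equation}
\frac{r^2f}{q}\,\Omega\Big(\Phi'+\frac{q\Phi}{rX}\Big)^2
+\Big[-r\Theta'+\frac{f\Omega(X-q)}{X^2}\Big]\Phi^2 .\label{sq}
\end{equation}
Now $1/\hat m\Theta=\Delta^2/c+2\Delta f/f'$ and $\Delta'=-c$, while Eq.~(\ref{chi}) gives
$r(cf'+\Delta f'')=2c(X-q)$. Therefore
\[
\Big(\frac{1}{\hat m\Theta}\Big)'=\frac{\Delta^2\chi''}{c^2}-\frac{4cf(X-q)}{rf'^2}.
\]
In Eq.~(\ref{sq}) the terms containing $X-q$ cancel, and the square bracket equals
$r(1/Z)''(1-f/X)^2/\Delta^2$. Setting $1/X=0$ when $m\leq0$, we have for either sign of the mass
\begin{equation}
Q\geq ne\int_{r_+}^\infty\Big[\frac{r^2fZ'}{q}(y'+\omega y)^2
+rZ^2\Big(\frac1Z\Big)''\Big(1-\frac fX\Big)^2y^2\Big]dr,\label{pos}
\end{equation}
with $\omega=eZ'/P+q/rX$. Both terms are nonnegative.

Finally we need a bound that is uniform in the mode. Uniformly in $q$, the factor $1-f/X$ is
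bounded below by a positive constant, and $\omega$ is bounded on compact intervals. Beyond some
radius $R$ we have $rZ^2(1/Z)''\gtrsim r^{n-2}$. Since $\int dr/f$ diverges only
logarithmically at $r_+$, every function $\varphi$ obeys
\[
\int_{r_+}^{R}\varphi^2dr\lesssim\int_{r_+}^{2R}f\varphi'^2dr+\int_R^{2R}\varphi^2dr .
\]
Applying this to $\varphi=y\exp\int_{r_+}^r\omega\,dr$ and using Eq.~(\ref{pos}), we get
$\int r^{n-2}y^2dr\lesssim Q$.

Equation (\ref{id}) then gives $q\int r^n\beta^2dr\lesssim Q$. Equation (\ref{sys}) gives
$|\dot v|\lesssim|y|$, so Eq.~(\ref{hardy}) with $d=n-1$ gives $\int r^{n-1}v^2ds\lesssim Q$.
Expressing $\dot\theta$ and $\dot\zeta$ through Eq.~(\ref{vy}), we arrive at
\[
\|u\|_0^2\lesssim\int ds\,Vr^n\int_\Sigma|\dot u|^2
\lesssim q^2\int Vr^n\Big(\beta^2+\frac{v^2}{r^4}\Big)ds\lesssim q^2Q .
\]
On this mode ${\cal D}$ is comparable to $q$, so Eq.~(\ref{coer}) follows.

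\subsection{Fluctuations of finite amplitude}

Take admissible $\epsilon$-close data and put ${\cal N}=\int_{s>0}V|{\cal H}|\dv$. The function
${\cal H}$ can be negative only for $0<s<\sigma$. There the width, $V$ and ${\cal H}$ are each
$O(\eta)$. Also $S-S_0=\delta S+O(\eta^2)$. If $\Xi$ denotes $8\pi G$ times the left side of
Eq.~(\ref{main}), Eq.~(\ref{exp}) therefore gives
\begin{equation}
\Xi={\cal N}+\tfrac12Q_\lambda(u)+O(\eta^3).\label{Xi}
\end{equation}
Two things prevent a direct use of Eq.~(\ref{coer}). The tensor $u$ does not obey the linear
constraint, and the norm $\|u\|_*$ is much weaker than $\eta$.

For the first, Eq.~(\ref{hardy}) and $|\dot{\cal H}|\lesssim\eta$ give
$\|{\cal H}\|_0^2\lesssim\eta{\cal N}$. Since
$\|{\cal H}-\delta{\cal H}(u)\|_0\lesssim\eta^2$, we have
$\|\delta{\cal H}(u)\|_0^2\lesssim\eta{\cal N}+\eta^4$. We construct a pure trace tensor $u_1$
with
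\begin{equation}
\delta{\cal H}(u_1)=\delta{\cal H}(u),\qquad\|u_1\|_E^2\lesssim\eta{\cal N}+\eta^4 .\label{u1}
\end{equation}
By Eq.~(\ref{dH}), its component $\theta Yh$ must solve
\[
-\partial_s(r^2Z\dot\theta)+e\,rZ'\theta=\frac{r^{n+1}}{n}\int_\Sigma Y\,\delta{\cal H}(u).
\]
For $e\geq0$, Eq.~(\ref{hardy}) shows that $\int(r^2Z\dot\theta^2+e\,rZ'\theta^2)ds$ dominates
$\int r^{n+1}(\dot\theta^2+\theta^2+q\theta^2/r^2)ds$, uniformly in $q$. The Lax-Milgram theorem
gives a solution with $\dot\theta(0)=0$ and the required bound. The only mode with $e<0$ is the
constant mode for $k=1$. For it the same form is coercive on $s\geq s_1$ if $s_1$ is large,
because $rZ'/r^{n+1}\to0$. We solve there and continue to $s=0$ by the differential equation.
This proves Eq.~(\ref{u1}).

We can now apply Eq.~(\ref{coer}) to $u-u_1$. Boundedness of $Q_\lambda$ and
$\|u\|_E\lesssim\eta$ give
\[
|Q_\lambda(u)-Q_\lambda(u-u_1)|+\|u_1\|_*^2\lesssim
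\eta^{3/2}{\cal N}^{1/2}+\eta{\cal N}+\eta^3 .
\]
For small $\epsilon$, Young's inequality turns Eq.~(\ref{Xi}) into
\begin{equation}
\Xi\geq\tfrac12{\cal N}+c_1\|u\|_*^2-c_2\eta^3 ,
\end{equation}
with positive constants $c_1$ and $c_2$.

For the second, we use the standard interpolation inequalities
\[
\|u\|_0\lesssim\|u\|_*^{N/(N+2)}\|u\|_N^{2/(N+2)},\qquad
\eta\lesssim\|u\|_0^{1-N_0/N}\|u\|_N^{N_0/N}.
\]
Our choice $N=3N_0+4$ makes $(N-N_0)/(N+2)=2/3$. Hence
$\eta^3\lesssim\|u\|_*^2\|u\|_N\leq\epsilon\|u\|_*^2$, and for small $\epsilon$
\begin{equation}
\Xi\geq\tfrac12{\cal N}+\tfrac12c_1\|u\|_*^2 .
\end{equation}
If $\Xi=0$, then $u=0$ on $s\geq0$, and so $\sigma=0$. This proves (a).

\subsection{Unstable black holes}

Suppose that (\ref{crit}) fails. Choose a compact interval ${\cal U}$ outside the horizon on
which $Z'\neq0$ and either $Z''<0$ or $(1/Z)''<0$. We first find a $u$ supported in ${\cal U}$
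with $\delta{\cal H}(u)=0$ and $Q(u)<0$.

If $Z''<0$, take a bump function times a transverse traceless harmonic. For $n\geq3$ these
harmonics span an infinite dimensional space \cite{BEM}. Their eigenvalues are therefore
unbounded, and a large eigenvalue makes Eq.~(\ref{Q}) negative.

If $(1/Z)''<0$, fix a three-dimensional space of test functions $\Phi$ supported in ${\cal U}$.
As $q\to\infty$, we have $P>0$ and $e^2\Omega\to-(1/Z)'$ in $C^1({\cal U})$. So Eq.~(\ref{red})
is negative definite on that space for large $q$. Given $y=\Phi/P$, integrate
$\dot v=e\,rZ'y/P$ and $\dot\theta=\Delta v/r^2$ inward, starting from zero outside ${\cal U}$.
Set $\phi=y+Vv/r$ and $\zeta=(\phi-\theta)/q$. This solves Eq.~(\ref{con}). Two linear
conditions on $\Phi$ make $v$ and $\theta$ vanish on the inner side of ${\cal U}$ as well, and a
nonzero $\Phi$ remains. The identity (\ref{id}) is local and did not use convexity, so
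$Q(u)<0$.

We now make the data admissible. On the round sphere we choose $u$ with definite parity under
the antipodal map. For small $\tau$, the perturbation $\tau u$ has
${\cal H}=\tau^2H_2+O(\tau^3)$, where $H_2$ is supported in ${\cal U}$ and has no dipole part.
Let $\bar H_2(s)$ be its mean over $\Sigma$. By Eq.~(\ref{dH}), the traceless tensor $u_2$ with
nonconstant modes
\[
\theta=0,\qquad\phi=q\zeta=-\frac{r^n}{neZ'}\int_\Sigma YH_2
\]
is smooth, is supported in ${\cal U}$, and satisfies $\delta{\cal H}(u_2)=\bar H_2-H_2$.

Pick a bump function $b(s)\geq0$, supported in $s>0$ and positive on ${\cal U}$, so small that
$\int Vb\dv<-Q(u)/2$. For a symmetric metric $ds^2+\varrho(s)^2h$ one has
\[
{\cal H}=\frac n2\big[(n+1)W-2\psi W'\big]-nW'\frac{\ddot\varrho}{\varrho},\qquad
\psi=\frac{k-\dot\varrho^2}{\varrho^2}.
\]
As $W'>0$, we can solve ${\cal H}=\tau^2(b-\bar H_2)$ inward, with $\varrho=r$ at large $s$. This
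gives a symmetric perturbation $u_3=O(\tau^2)$, with a totally geodesic throat at
$s=O(\tau^2)$.

The sum $\tau u+\tau^2u_2+u_3$ has ${\cal H}=\tau^2b$, up to an $O(\tau^3)$ error supported in
${\cal U}$. It is therefore admissible for small $\tau$, and $M=M_0$. Equation (\ref{exp}) gives
\[
8\pi GT(S-S_0)=-\tau^2\Big[\int Vb\dv+\frac12Q(u)\Big]+O(\tau^3)>0 .
\]
This proves (b).

\subsection{Third order theory with negative Gauss-Bonnet coefficient}

The theory of Ref.~\cite{ZYY} has $n\geq5$ and
$W=l^{-2}+\psi-\tilde\alpha\psi^2+\tilde\alpha^2\psi^3/3$, with $\tilde\alpha>0$. Put
\begin{equation}
z=1-\tilde\alpha\psi,\qquad
\xi=\frac{n+1}{3}\Big(\frac{1+3\tilde\alpha/l^2}{z^3}-1\Big).
\end{equation}
Then $Z=r^{n-1}z^2$, $rz'/z=\xi$ and $r\xi'=-\xi(3\xi+n+1)$. It follows that
\begin{align}
r^2Z''/Z&=(n-1)(n-2)+2(n-4)\xi-2\xi^2,\label{p1}\\
r^2Z\,(1/Z)''&=n(n-1)+6n\xi+10\xi^2 .\label{p2}
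\end{align}
From infinity to the horizon, $\xi$ runs monotonically from $0$ to $(n+1)(\Gamma-1)/3$, where
\begin{equation}
\Gamma=\frac{1+3\tilde\alpha/l^2}{(1-k\tilde\alpha/r_+^2)^3}>0 .
\end{equation}

For $\xi>0$ only the polynomial (\ref{p1}) can change sign. For $\xi<0$, the polynomial
(\ref{p2}) changes sign only if $n\leq9$. The sum of the two is $2(n-1+2\xi)^2$, so the concave
polynomial (\ref{p1}) stays nonnegative down to the larger root of (\ref{p2}). For $n\geq10$ it
stays nonnegative down to the limiting value $\xi=-(n+1)/3$, where it equals $(n-5)(n-8)/9$.
Hence the criterion (\ref{crit}) is equivalent to
\begin{equation}
\Gamma_{min}\leq\Gamma\leq\Gamma_{max},\label{window}
\end{equation}
where
\begin{equation}
\Gamma_{max}=\frac{5n-10+3\sqrt{3n^2-14n+20}}{2(n+1)},\qquad
\Gamma_{min}=\frac{n+10+3\sqrt{n(10-n)}}{10(n+1)}\quad(n\leq9),
\end{equation}
and $\Gamma_{min}=0$ for $n\geq10$. The window is $[1/2,\,5/2]$ for $D=7$ and
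$[(8+3\sqrt6)/35,\,(10+3\sqrt{11})/7]$ for $D=8$.

\subsection{Flat black hole}

For $k=0$, Eq.~(\ref{heat}) gives $C>0$, and $\Gamma=1+3\tilde\alpha/l^2$ does not depend on the
radius. Flat black holes are stable, in either ensemble, if and only if
\begin{equation}
\tilde\alpha\leq\tilde\alpha_c\equiv\frac{n-4+\sqrt{3n^2-14n+20}}{2(n+1)}\;l^2 .
\end{equation}
Thus $\tilde\alpha_c=l^2/2$ for $D=7$ and $\tilde\alpha_c=(1+\sqrt{11})\,l^2/7$ for $D=8$. Their
mass, temperature and entropy are those of Einstein gravity \cite{ZYY}, but their stability
depends on the coupling.

\subsection{Hyperbolic black hole}

For $k=-1$, the criterion (\ref{crit}) implies $Z'>0$, and hence $1/C>0$ by Eq.~(\ref{heat}). The
two ensembles therefore agree in every Lovelock theory. The massless black hole has
$Z\propto r^{n-1}$ and is always stable.

In the third order theory, $\Gamma$ increases with $r_+$ toward $1+3\tilde\alpha/l^2$. So all
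black holes of positive mass are stable when $\tilde\alpha\leq\tilde\alpha_c$, and all
sufficiently large ones are unstable when $\tilde\alpha>\tilde\alpha_c$. Those of negative mass
have $\Gamma<1$, and are all stable for $D\geq12$.

For $D=7$ the extremal radius is $r_{ext}^2=l^2(1+\sqrt{1+3\tilde\alpha/l^2})/3$ \cite{ZYY}, at
which $\Gamma=(1+3\tilde\alpha/l^2)^{-1/2}$. Equation (\ref{window}) gives three regimes. For
$\tilde\alpha\leq l^2/2$, every black hole with $r_+>r_{ext}$ is stable. For
$l^2/2<\tilde\alpha\leq l^2$, only the large ones are unstable. For $\tilde\alpha>l^2$, the
nearly extremal ones are unstable too.

\subsection{Spherical black hole}

For $k=1$ and $r_+^2<\tilde\alpha$, the function $z$ vanishes at some $r>r_+$, where the
curvature diverges \cite{KZ}. The small solutions with $C>0$ found in Ref.~\cite{ZYY} lie in this
range and do not have a regular exterior.

For $r_+^2>\tilde\alpha$ we have $\Gamma>1+3\tilde\alpha/l^2$. By Eq.~(\ref{window}), the black
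hole is microcanonically stable if and only if
\begin{equation}
\tilde\alpha<\tilde\alpha_c\quad\hbox{and}\quad
r_+^2\geq\tilde\alpha\Big[1-\Big(\frac{l^2+3\tilde\alpha}{l^2+3\tilde\alpha_c}\Big)^{1/3}\Big]^{-1}.
\end{equation}
It is canonically stable if in addition $\kappa>Z'_+/Z_+$. For $\tilde\alpha\geq\tilde\alpha_c$
no spherical black hole is stable. This includes the example $D=8$, $l^2=10$, $\tilde\alpha=12$
of Ref.~\cite{ZYY}, whose large black holes have positive heat capacity.

\section{Conclusions}
\label{sec:4}

A static Lovelock AdS black hole maximizes the entropy at given mass, among all nearby
admissible geometries, exactly when $Z$ and $1/Z$ are convex. If its heat capacity is also
positive, it is a strict local minimum of the free energy. The result holds at finite amplitude,
for every order, every $D\geq5$, all three horizon topologies and either sign of the mass. In
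Einstein gravity $Z=r^{D-3}$ and the convexity is automatic, so there the heat capacity test
gives the right answer.

In the third order theory with negative Gauss-Bonnet coefficient, the criterion reduces to the
window (\ref{window}). For $\tilde\alpha<\tilde\alpha_c$ it extends the stability of the large
black holes found in Ref.~\cite{ZYY} to all small admissible fluctuations. For
$\tilde\alpha>\tilde\alpha_c$ it shows that large black holes of every topology are unstable,
despite their positive heat capacity.

The theorem is local and concerns time-symmetric data. We have not proved a global Penrose
inequality or stability under time evolution, and the marginal case $1/C=0$ is decided only in
the microcanonical ensemble.

\begin{thebibliography}{99}
\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun.\ Math.\ Phys.\ {\bf 87}, 577 (1983).
\bibitem{Witten} E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 505 (1998).
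\bibitem{Lovelock} D.~Lovelock, J.\ Math.\ Phys.\ {\bf 12}, 498 (1971).
\bibitem{DP} M.~H.~Dehghani and R.~Pourhasan, arXiv:0903.4260.
\bibitem{ZYY} D.~Zou, R.~Yue and Z.~Yang, arXiv:1011.2595.
\bibitem{CE} X.~O.~Camanho and J.~D.~Edelstein, arXiv:1103.3669.
\bibitem{FKMS} A.~M.~Frassino, D.~Kubiz\v{n}\'ak, R.~B.~Mann and F.~Simovic, arXiv:1406.7015.
\bibitem{HaoWang} C.-H.~Hao and J.~Wang, arXiv:2606.03045.
\bibitem{TS} T.~Takahashi and J.~Soda, arXiv:1008.1618.
\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, arXiv:1705.01656.
\bibitem{Gannouji} R.~Gannouji, J.~Riffo Vald\'es, M.~Rozas-Rojas and L.~Tapia P\'erez,
arXiv:2612.00277.
\bibitem{FMR} P.~Figueras, K.~Murata and H.~S.~Reall, arXiv:1107.5785.
\bibitem{HW} S.~Hollands and R.~M.~Wald, arXiv:1201.0463.
\bibitem{Ambrozio} L.~C.~Ambrozio, arXiv:1402.4317.
\bibitem{KK} M.~Khuri and J.~Kopi\'nski, arXiv:2209.01234.
\bibitem{OpenAI} OpenAI, {\it The Penrose inequality for maximal asymptotically hyperbolic
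initial data}, preprint, github.com/openai/math (2026).
\bibitem{KMM} H.~K.~Kunduri, J.~Margalef-Bentabol and S.~Muth, arXiv:2409.07639.
\bibitem{GWW} Y.~Ge, G.~Wang and J.~Wu, arXiv:1306.4233.
\bibitem{Yoshino} H.~Yoshino, arXiv:1102.1810.
\bibitem{Cai} R.-G.~Cai, Phys.\ Lett.\ B {\bf 582}, 237 (2004).
\bibitem{JM} T.~Jacobson and R.~C.~Myers, Phys.\ Rev.\ Lett.\ {\bf 70}, 3684 (1993).
\bibitem{CH} P.~T.~Chru\'sciel and M.~Herzlich, Pacific J.\ Math.\ {\bf 212}, 231 (2003).
\bibitem{Besse} A.~L.~Besse, {\it Einstein Manifolds} (Springer, Berlin, 1987).
\bibitem{IK} A.~Ishibashi and H.~Kodama, arXiv:hep-th/0305185.
\bibitem{BEM} J.-P.~Bourguignon, D.~G.~Ebin and J.~E.~Marsden, C.\ R.\ Acad.\ Sci.\ Paris A
{\bf 282}, 867 (1976).
\end{thebibliography}

\end{document}
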